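\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf A short proof of the continuity of the measure\\[2pt]
of the spectrum for quasiperiodic operators}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.}
Jitomirskaya and Krasovsky proved that, for a discrete quasiperiodic
Schr\"odinger operator with analytic potential and positive Lyapunov exponents,
the measures of the spectra of the continued fraction approximants converge to
the measure of the spectrum. We give a short elementary proof. It treats all
irrational frequencies at once and needs only a Lipschitz potential. The idea is
to multiply a bounded solution by a cutoff that changes only at sites where the
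solution is relatively small.

\section{Introduction}

Let $f:\R\to\R$ be $1$-periodic and Lipschitz with constant $K$; every real
analytic periodic function is of this kind. We are concerned with the operators
\begin{equation}\label{H}
(H_{\alpha,\theta}\psi)(x)=\psi(x-1)+\psi(x+1)+f(\alpha x+\theta)\psi(x),
\qquad x\in\Z,
\end{equation}
on $\ell^2(\Z)$. Write $S(\alpha,\theta)$ for the spectrum, $S(\alpha)$ for the
union of these sets over $\theta$, and $|\cdot|$ for Lebesgue measure. From now
on $\alpha$ is irrational, so that $S(\alpha,\theta)=S(\alpha)$ for every
$\theta$ \cite{CFKS}. Its continued fraction approximants $p_n/q_n$ satisfy
$|\alpha-p_n/q_n|<q_n^{-2}$, and we put $S_n=S(p_n/q_n)$.

The question whether $|S_n|\to|S(\alpha)|$ arose from the conjecture of Aubry and
Andr\'e \cite{AA} that the almost Mathieu operator,
$f(\theta)=2\lambda\cos2\pi\theta$, has spectrum of measure $4|1-|\lambda||$.
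The spectrum is continuous in the frequency in the Hausdorff metric \cite{AS},
but convergence of measures requires a rate. Improving on \cite{CEY}, Avron, van
Mouche and Simon \cite{AMS} used a piecewise linear cutoff to show that
$\dist(E,S(\beta))=O(|\alpha-\beta|^{1/2})$ for $E\in S(\alpha)$. Since $S_n$ has
at most $q_n$ components, this bounds $|S(\alpha)\setminus S_n|$ by
$Cq_n|\alpha-p_n/q_n|^{1/2}$. Last \cite{L93,L94} used this to settle the
conjecture for $\alpha$ with unbounded partial quotients. For bounded partial
quotients the bound is of order one and just fails.

Jitomirskaya and Last \cite{JL} obtained an almost Lipschitz rate for the
strongly coupled almost Mathieu operator by truncating localized eigenfunctions.
Jitomirskaya and Krasovsky \cite{JK} did so for analytic $f$ assuming only
positive Lyapunov exponents, by truncating a generalized eigenfunction at two
places where it is exponentially small. To find these places they use polynomial
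approximation of determinants, Diophantine return times, Furman's uniform upper
bound \cite{F}, and Green's function estimates. Jitomirskaya and Mavi \cite{JMav}
extended that scheme to H\"older potentials of exponent greater than $1/2$, and
Han \cite{Han} to shifts and skew-shifts on higher dimensional tori. For analytic
$f$, Jitomirskaya and Marx \cite{JMarx} removed the positivity assumption by
combining \cite{JK} with reducibility theory; see \cite{JLS} for recent work on
the intersection of the spectra over $\theta$. Here we return to the theorem of
\cite{JK} and prove it without any of these tools.

For a fixed energy $E$, set
\[
M(t)=\begin{pmatrix}E-f(t)&-1\\1&0\end{pmatrix},\qquad
T_k(t)=M(t+(k-1)\alpha)\cdots M(t+\alpha)M(t).
\]
If $H_{\alpha,\theta}u=Eu$, then $T_k(\alpha x+\theta)$ maps $(u(x),u(x-1))^T$ to
$(u(x+k),u(x+k-1))^T$. The Lyapunov exponent is
$\gamma(E)=\lim_k k^{-1}\int_0^1\ln\|T_k(t)\|\,dt$. By the Furstenberg--Kesten
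theorem \cite{FK},
\begin{equation}\label{FK}
k^{-1}\ln\|T_k(t)\|\longrightarrow\gamma(E)\qquad\text{for a.e. }t.
\end{equation}

\begin{theorem}\label{main}
Suppose that $\gamma(E)>0$ for Lebesgue a.e.\ $E$. Then, for every
$\theta\in\R$,
\[
\lim_{n\to\infty}|S(p_n/q_n)|=|S(\alpha,\theta)|.
\]
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item For analytic $f$ this is Theorem 1 of \cite{JK}. The limit is along the
full sequence of approximants, for every irrational $\alpha$.
\item The proof rests on the observation that it is enough to replace the $O$ in
the bound of \cite{AMS} by $o$. This can be done with transfer matrices of one
fixed length, independent of $n$, so no quantitative information on $\alpha$ or
on the convergence in \eqref{FK} is needed.
\item The gradual cutoff comes from \cite{AMS}, the counting of bands from
\cite{AMS,L93}, and the idea of cutting where the solution is small from
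\cite{JL,JK}. For singular Jacobi matrices, \cite{JK19} exploits small
off-diagonal entries in a related way. The step that we have not found elsewhere
is to spread the cutoff over a set of such sites of positive density.
\end{enumerate}

The application made in \cite{JK} follows as it does there.

\begin{theorem}
For $f(\theta)=2\lambda\cos2\pi\theta$ with $|\lambda|\ne1$, and any irrational
$\alpha$, we have $|S(\alpha)|=4|1-|\lambda||$.
\end{theorem}

\begin{proof}
If $|\lambda|>1$, then $\gamma\ge\ln|\lambda|>0$ by \cite{Her} and
$|S_n|\to4(|\lambda|-1)$ by \cite{AMS}, so Theorem \ref{main} applies. If
$0<|\lambda|<1$, Aubry duality \cite{AS} says that the spectrum at coupling
$\lambda$ is $|\lambda|$ times the spectrum at coupling $1/\lambda$. For
$\lambda=0$ the spectrum is $[-2,2]$.
\end{proof}

Section 2 contains the improved square root bound, and Section 3 derives Theorem
\ref{main} from it.

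\section{Continuity of the spectrum}

Apart from \eqref{FK} and the equidistribution of irrational rotations, we use
two facts from Floquet theory \cite[Ch.~7]{T}. First, every $E\in S(p/q,\theta)$
has a nonzero solution of $H_{p/q,\theta}u=Eu$ with $|u|$ periodic. Second,
$S(p/q,\theta)$ is a union of $q$ closed intervals whose endpoints are continuous
and periodic in $\theta$. Hence $S_n$ is a union of at most $q_n$ compact
intervals. We also use the inequality
$\dist(E,\operatorname{spec}H)\le\|(H-E)\phi\|/\|\phi\|$, valid for bounded
self-adjoint $H$ and $\phi\ne0$.

The first lemma is well known (cf.\ \cite{AS,Jo}) and does not involve $\gamma$.
We prove it for completeness.

\begin{lemma}\label{bounded}
For $E\in\R$ the following are equivalent:
\begin{enumerate}
\item[(i)] $E\in S(\alpha)$;
\item[(ii)] $\liminf_n\dist(E,S_n)=0$;
\item[(iii)] for some $\theta$, the equation $H_{\alpha,\theta}u=Eu$ has a
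nonzero bounded real solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Given $\delta>0$, take a finitely supported unit vector
$\phi$ with $\|(H_{\alpha,0}-E)\phi\|<\delta$. For large $n$ the same inequality
holds with $p_n/q_n$ in place of $\alpha$, so $\dist(E,S_n)<\delta$.

(ii)$\Rightarrow$(iii). Along a subsequence there are $E_n\to E$ and nonzero
solutions of $H_{p_n/q_n,\theta_n}u_n=E_nu_n$ with $|u_n|$ periodic. Translating
a solution only changes the phase, so we may assume $u_n(0)=1=\max|u_n|$. Along
a further subsequence, $\theta_n$ converges modulo $1$ and $u_n$ converges
pointwise. Take the real part of the limit.

(iii)$\Rightarrow$(i). If $u\in\ell^2$, then $E$ is an eigenvalue. Otherwise the
truncations $\phi_N=u\mathbf 1_{[-N,N]}$ satisfy $\|\phi_N\|\to\infty$ and
$\|(H_{\alpha,\theta}-E)\phi_N\|\le2\sup|u|$.
\end{proof}

The next lemma is the only place where positivity of $\gamma$ is used. It says
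that at half of all sites, any solution is much smaller than it is $k$ steps to
the left or to the right.

\begin{lemma}\label{good}
Let $\gamma(E)>0$ and $\varepsilon>0$. There are integers $k,L_0\ge1$ with the
following property. Let $u$ be a real solution of $H_{\alpha,\theta}u=Eu$, for
any $\theta$, and put $w(x)=u(x)^2+u(x-1)^2$. Call $x$ \emph{good} if
\begin{equation}\label{gooddef}
w(x)\le\varepsilon^2\bigl(w(x-k)+w(x+k)\bigr).
\end{equation}
Then among any $L\ge L_0$ consecutive integers at least $L/2$ are good.
\end{lemma}

\begin{proof}
For $A,B\in SL(2,\R)$ and $v\in\R^2$ we have
\begin{equation}\label{AB}
\|AB^{-1}\|^2\,\|v\|^2\le
\bigl(\|A\|^2+\|B\|^2\bigr)\bigl(\|Av\|^2+\|Bv\|^2\bigr).
\end{equation}
Indeed, after scaling $v$ and multiplying $A$ and $B$ on the right by the same
rotation, we may take $v=(1,0)^T$. Let $a_1,a_2$ and $b_1,b_2$ be the columns of
$A$ and $B$. The rows $r_1,r_2$ of $B^{-1}$ have lengths $\|b_2\|,\|b_1\|$, and
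$AB^{-1}=a_1r_1+a_2r_2$. Thus $\|AB^{-1}\|\le\|Av\|\,\|B\|+\|A\|\,\|Bv\|$, and
the Cauchy--Schwarz inequality gives \eqref{AB}.

Now take $A=T_k(t)$ and $B=T_k(t-k\alpha)^{-1}$. Then
$\|B\|=\|T_k(t-k\alpha)\|$ and $AB^{-1}=T_{2k}(t-k\alpha)$. By \eqref{FK} and the
translation invariance of Lebesgue measure, the functions
\[
k^{-1}\ln\|A\|,\qquad k^{-1}\ln\|B\|,\qquad k^{-1}\ln\|AB^{-1}\|
\]
converge in measure to $\gamma(E)$, $\gamma(E)$ and $2\gamma(E)$, respectively.
Since $\gamma(E)>0$, we can fix $k$ so that the open set
\[
O=\bigl\{t\in\R/\Z:\ \|A\|^2+\|B\|^2<\varepsilon^2\|AB^{-1}\|^2\bigr\}
\]
has measure greater than $1/2$.

If $t=\alpha x+\theta$ and $v=(u(x),u(x-1))^T$, then $\|v\|^2$, $\|Av\|^2$ and
$\|Bv\|^2$ equal $w(x)$, $w(x+k)$ and $w(x-k)$. So \eqref{AB} shows that $x$ is
good whenever $\alpha x+\theta\in O$. Finally, $O$ contains a finite union of
arcs of total length greater than $1/2$. The proportion of $L$ consecutive points
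of an orbit of the rotation that fall in this union tends to that length as
$L\to\infty$, uniformly in the starting point. This gives $L_0$.
\end{proof}

\begin{theorem}\label{cont}
If $E\in S(\alpha)$ and $\gamma(E)>0$, then
\[
\dist(E,S(\beta))=o\bigl(|\alpha-\beta|^{1/2}\bigr)\qquad\text{as }\beta\to\alpha.
\]
\end{theorem}

\noindent{\bf Remark.}
This rate is weaker than the almost Lipschitz rate of \cite[Theorem 3]{JK}, which
we do not recover. On the other hand, it holds for every irrational $\alpha$ and
at every energy of the spectrum where $\gamma>0$.

\begin{proof}
Let $u$ be a bounded solution given by Lemma \ref{bounded}. Fix $\varepsilon>0$,
take $k,L_0,w$ from Lemma \ref{good}, and let $L\ge L_0$ be an integer. Put
\[
m=\sup_{y\in\Z}\ \sum_{x=y+1}^{y+L}w(x),\qquad\text{so that }0<m<\infty.
\]
Translating $u$ and changing $\theta$ accordingly, we may assume
$\sum_{x=1}^Lw(x)\ge m/2$.

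Let $G_-$ and $G_+$ be the sets of good sites in $[1-L,0]$ and $[L+1,2L]$. Each
has at least $L/2$ elements. Define
\[
\chi(x)=\frac{\#\{y\in G_-:y\le x\}}{\#G_-}-\frac{\#\{y\in G_+:y\le x\}}{\#G_+},
\qquad \phi=\chi u .
\]
The cutoff $\chi$ equals $1$ on $[0,L]$ and vanishes outside $(-L,2L)$. Its
increments $d(x)=\chi(x)-\chi(x-1)$ vanish outside $G=G_-\cup G_+$ and satisfy
$|d(x)|\le2/L$. In particular,
\[
\|\phi\|^2\ge\sum_{x=0}^Lu(x)^2\ge\frac12\sum_{x=1}^Lw(x)\ge\frac m4 .
\]
Because $H_{\alpha,\theta}u=Eu$,
\[
\bigl((H_{\alpha,\theta}-E)\phi\bigr)(x)=d(x+1)u(x+1)-d(x)u(x-1).
\]
Squaring, summing and using \eqref{gooddef}, we get
\[
\|(H_{\alpha,\theta}-E)\phi\|^2\le2\sum_{x\in G}d(x)^2w(x)
\le\frac{8\varepsilon^2}{L^2}\sum_{x\in G}\bigl(w(x-k)+w(x+k)\bigr)
\le\frac{32\,\varepsilon^2m}{L^2}.
\]
The last step holds because each of the four sets $G_-\pm k$, $G_+\pm k$ lies
within $L$ consecutive integers. Hence
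$\|(H_{\alpha,\theta}-E)\phi\|\le12\varepsilon L^{-1}\|\phi\|$.

On the support of $\phi$ we have
$|f(\beta x+\theta)-f(\alpha x+\theta)|\le2KL|\alpha-\beta|$. Using $\phi$ as a
trial vector for $H_{\beta,\theta}$ therefore gives
\begin{equation}\label{key}
\dist(E,S(\beta))\le\frac{12\varepsilon}{L}+2KL|\alpha-\beta|
\qquad\text{for all }L\ge L_0,\ \beta\in\R.
\end{equation}
For $\beta\ne\alpha$ close enough to $\alpha$, we may choose
$L=\lceil(\varepsilon/|\alpha-\beta|)^{1/2}\rceil$ in \eqref{key}. It follows that
\[
\limsup_{\beta\to\alpha}\frac{\dist(E,S(\beta))}{|\alpha-\beta|^{1/2}}
\le(12+2K)\sqrt\varepsilon ,
\]
and $\varepsilon$ was arbitrary.
\end{proof}

\section{Proof of Theorem 1}

By Lemma \ref{bounded}, an energy outside $S(\alpha)$ lies outside $S_n$ for all
large $n$. All these sets are contained in one bounded interval, so dominated
convergence gives $|S_n\setminus S(\alpha)|\to0$.

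For the other direction, fix $\delta>0$ and let
$N_n=\{E:\dist(E,S_n)\le\delta/q_n\}$. As $S_n$ is a union of at most $q_n$
intervals, $|N_n\setminus S_n|\le2\delta$. Since $|\alpha-p_n/q_n|^{1/2}<1/q_n$,
Theorem \ref{cont} shows that a.e.\ $E\in S(\alpha)$ belongs to $N_n$ for all
large $n$. By dominated convergence again, $|S(\alpha)\setminus N_n|\to0$, and so
\[
\limsup_{n\to\infty}|S(\alpha)\setminus S_n|\le2\delta .
\]
Letting $\delta\to0$, we conclude that the measure of the symmetric difference of
$S_n$ and $S(\alpha)$ tends to zero. In particular,
$|S_n|\to|S(\alpha)|=|S(\alpha,\theta)|$. \qed

\end{document}
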